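\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{bm,amsmath,amssymb,hyperref}

\begin{document}

\title{Chiral long-range order and half-charge criticality on the surface of the antiferromagnetic Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the three-dimensional three-state antiferromagnetic Potts model with antiferromagnetic next-nearest-neighbor surface interactions, for which simulations have reported a sublattice extraordinary-log phase without long-range order. We prove that the surface has chiral long-range order when its couplings are strong enough, at any bulk coupling including the critical one. The ground states of the surface layer map exactly to close-packed dimers, which gives the exact exponents $2/9$ and $8/9$ for the isolated layer. The mapping also shows that the sublattice magnetization carries half the charge of the bulk order parameter. The renormalization group then gives a logarithmic exponent $q_{\rm XY}/4=0.133(2)$ for the sublattice magnetization, while the XY exponent $q_{\rm XY}$ belongs to the staggered magnetization. The local slopes of the published fits agree with this factor of four.
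\end{abstract}

\maketitle

\section{Introduction}
A single bulk critical point can support several universality classes on its surface~\cite{binder}. In the three-dimensional XY model, weak surface couplings give the ordinary phase, and a special point separates it from the extraordinary-log phase at strong couplings~\cite{On,Max,XYlog}. In the latter phase the surface correlation function decays as $(\ln r)^{-q_{\rm XY}}$, with
\begin{equation}
q_{\rm XY}=1/(2\pi\alpha)
\end{equation}
and a universal constant $\alpha$~\cite{Max}. Simulations of the normal boundary give $\alpha=0.300(5)$~\cite{TM}, and the theory has since been tested by finite-size scaling~\cite{TKM} and on the fuzzy sphere~\cite{fuzzy}. The same behavior is seen in discrete models with an emergent O(2) symmetry, namely the antiferromagnetic Potts model~\cite{Ding2022} and the clock model~\cite{clock}.

Zhang, Ding, Zhang, and Zhang~\cite{ZDZZ} added an antiferromagnetic next-nearest-neighbor (NNN) coupling $J_s'$ to the nearest-neighbor (NN) coupling $J_s$ on the surface of the Potts model. At large $J_s'$ they found a ``sublattice extraordinary-log phase.'' Their fits give a logarithmic exponent $q_A=0.59(3)$ for the sublattice magnetization, which they identified with $q_{\rm XY}$, and an unexplained exponent $q_1=1.9(2)$ for the staggered magnetization. The transition into this phase has new exponents, which they related to a $Z_2$ symmetry of the lattice. They described the extraordinary-log phase as having no long-range order. To our knowledge there has been no analytic treatment of the sublattice phase.

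In the current paper we obtain three results for $J_s'>J_s/2$. First, at strong surface couplings a $Z_2$ symmetry is spontaneously broken. We identify its order parameter, a staggered chirality, and prove long-range order in the full three-dimensional model without any assumption on the bulk. Second, we solve the isolated surface layer at zero temperature by mapping it to dimers. These two results are rigorous. Third, we combine the mapping with the renormalization group (RG) of Ref.~\onlinecite{Max} and find $q_1=q_{\rm XY}$ and $q_A=q_{\rm XY}/4$, which revises the assignment of Ref.~\onlinecite{ZDZZ}. This result rests on the usual assumptions of that theory.

Section~\ref{model} defines the model and states the known theorems that we use. Section~\ref{results} treats in turn the dimer representation, the chiral order, the isolated layer, and the logarithmic exponents. Section~\ref{conclusion} discusses the special point and the limits of our results.

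\section{Model and Method}
\label{model}
The spins $\sigma_i\in\mathbb Z_3$ occupy an $L\times L\times L_z$ simple cubic lattice, periodic in $x$ and $y$ and open in $z$. We take $L$ to be a multiple of 4, and $L_z\ge2$ is arbitrary. The Hamiltonian is~\cite{ZDZZ}
\begin{equation}
\mathcal H=J\sum_{\langle i,j\rangle}\delta_{\sigma_i,\sigma_j}
+J_s\sum_{\langle i,j\rangle^s}\delta_{\sigma_i,\sigma_j}
+J_s'\sum_{\langle\langle i,j\rangle\rangle^s}\delta_{\sigma_i,\sigma_j}.
\label{Ham}
\end{equation}
The last two sums run over NN and NNN pairs within a surface, and the first over all other NN pairs. For $J=1$ the bulk is critical at $T_c=1.22603$~\cite{Ding2022}. We assume $J_s'>J_s/2>0$, consider the surface $z=1$, and define
\begin{equation}
K=\frac{|J|}{T},\qquad \Delta=\frac{\min(J_s,\,2J_s'-J_s)}{2T}.
\end{equation}

Give a surface site the label $\rho=0,1,2,3$ when $(x,y)\equiv(0,0),(1,0),(1,1),(0,1)$ mod 2, respectively. On each surface bond draw an arrow in the direction in which $\rho$ increases by 1 mod 4. The arrows circulate around every plaquette, counterclockwise if its lower left corner has even $x+y$ and clockwise otherwise.

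Write $s=e^{2\pi i\sigma/3}$ for the spin vector, and let $s_0,\dots,s_3$ be the spins of a plaquette $p$, indexed by $\rho$. The local magnetizations are
\begin{align}
A_p&=(s_0-s_2)/2,\qquad B_p=(s_1-s_3)/2,\nonumber\\
N_p&=(s_0-s_1+s_2-s_3)/4,\\
U_p&=(s_0+s_1+s_2+s_3)/4.\nonumber
\end{align}
The mean squares of the surface averages of $N_p$ and $A_p$ are the staggered and sublattice squared magnetizations $m_{\rm s1}^2$ and $m_{\rm s1A}^2$ of Ref.~\onlinecite{ZDZZ}.

For an arrow $i\to j$, let $d_{ij}\in\{0,\pm1\}$ be the residue of $\sigma_j-\sigma_i$ mod 3. We define the chirality
\begin{equation}
\kappa_p=\frac13\sum_{i\to j\in p}d_{ij}
=\frac{8}{3\sqrt3}\,{\rm Im}(A_p^*B_p)\in\{0,\pm1\}.
\label{kappa}
\end{equation}
The second form follows from $d_{ij}=(2/\sqrt3)\,{\rm Im}(s_i^*s_j)$. This quantity is the analogue of the staggered chirality of the fully frustrated XY model~\cite{FFXY}. It is odd under an exchange of two colors and under a unit translation, and even under reflection in a line of sites.

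We use three known tools.

(i) \emph{Chessboard estimate}~\cite{FILS}. Fix the spins in the planes $x=x_0$ and $x=x_0+L/2$, with integer $x_0$. No interaction in Eq.~(\ref{Ham}) crosses these planes, so the two halves are independent mirror images. The same holds for $y$. The Gibbs measure is therefore reflection positive for all couplings. Tile the surface by closed blocks of $b\times b$ plaquettes, with $b=1$ or 2. For events $E_t$ in distinct blocks,
\begin{equation}
P\Big(\bigcap_tE_t\Big)\le\prod_t P(\bar E_t)^{b^2/L^2},
\label{chess}
\end{equation}
where $\bar E_t$ is the event that the reflected copy of $E_t$ occurs in every block.

(ii) \emph{Dimer statistics}. Dimer coverings of an even $L\times L$ square or torus have limiting entropy $\mathcal C/\pi$ per site, where $\mathcal C$ is Catalan's constant~\cite{Kast}. Only one translation-invariant measure on coverings of $\mathbb Z^2$ attains this maximal entropy~\cite{BP}. Give the directions $e={\rm E,N,W,S}$ the weights $\tau_e=1,i,-1,-i$, and set $Q(\bm k)=\sum_e\tau_e e^{i\bm k\cdot\bm e}$. In this measure, the dimers at distinct even vertices $\bm b_j$ point in the directions $e_j$ with probability~\cite{Kenyon}
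\begin{equation}
\det_{j,l}\left[\tau_{e_j}\int\frac{d^2k}{(2\pi)^2}
\frac{e^{i\bm k\cdot(\bm b_j+\bm e_j-\bm b_l)}}{Q(\bm k)}\right].
\label{local}
\end{equation}

(iii) \emph{Fisher--Hartwig asymptotics}. Let $D_n$ be the $n\times n$ Toeplitz determinant whose symbol is $e^{-i\pi/3}$ on $(0,\pi)$ and $e^{i\pi/3}$ on $(-\pi,0)$. Theorems 1.1 and 1.8 of Ref.~\onlinecite{DIK}, with $V=\alpha_j=0$, $z_{0,1}=\pm1$, and $\beta_{0,1}=\pm1/3$, give
\begin{align}
D_n&=[G(\tfrac43)G(\tfrac23)]^2(2n)^{-2/9}[1+o(1)],\label{FH1}\\
\frac{D_{n-1}}{D_n}&=1-(-1)^n\frac{2^{1/3}\,\Gamma(\frac23)^2}{\Gamma(\frac13)^2\,n^{2/3}}+O(n^{-1}),\label{FH2}
\end{align}
where $G$ is the Barnes function.

\section{Results}
\label{results}

\subsection{Dimer representation of the surface}
\label{dimer}
The surface energy is a sum over plaquettes of $n_1J_s/2+n_2J_s'$, where $n_1$ and $n_2$ count the edges and diagonals that join equal colors. Reading the colors around a plaquette, the possibilities are
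\begin{equation*}
\begin{array}{c|cccccc}
&aabc&abac&abab&aabb&aaab&aaaa\\\hline
n_1&1&0&0&2&2&4\\
n_2&0&1&2&0&1&2
\end{array}
\end{equation*}
We call a plaquette of type $aabc$ \emph{good} and all others \emph{bad}. A bad plaquette costs at least $T\Delta$ more than a good one.

Four numbers in $\{0,\pm1\}$ sum to $\pm3$ only if one vanishes and the other three are equal. Hence $\kappa_p\ne0$ exactly when $p$ is good, and then $d_{ij}=\kappa_p$ on its three unequal bonds. In particular, \emph{two good plaquettes that share an unequal bond have the same chirality}.

Suppose that $\kappa_p=1$ everywhere. Draw a dimer across every bond that joins equal colors. Each plaquette has one such bond, so we obtain a dimer covering of the dual square lattice.

Conversely, a covering defines a height function $h$~\cite{Thurston}. Along an arrow, $h$ changes by $-3$ if a dimer crosses the bond and by $+1$ otherwise. These changes sum to zero around each plaquette. The colorings with $\kappa_p=1$ that produce this covering are exactly
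\begin{equation}
\sigma_i\equiv h_i+{\rm const}\pmod 3 .
\label{map}
\end{equation}
For $\kappa_p=-1$, replace $\sigma$ by $-\sigma$. Thus the surface ground states of uniform chirality are in six-to-one correspondence with dimer coverings. On the torus, the coverings that occur are those whose height change around both cycles is a multiple of 3. The remaining ground states contain chirality domain walls, which we control in Sec.~\ref{chiral}.

The mapping also identifies the order parameters. In any configuration, define $h_i$ mod 12 by $h_i\equiv\sigma_i$ mod 3 and $h_i\equiv\rho_i$ mod 4. On a plaquette with $\kappa_p=1$ the increments are $1,1,1,-3$. Its four heights are therefore $H_p\pm\frac12$ and $H_p\pm\frac32$ for a half-integer $H_p$ mod 12. Put $\phi_p=\pi H_p/6$. For an integer $m$ and $n=4-3m$,
\begin{equation}
\frac14\sum_{j\in p}i^{-m\rho_j}s_j=\frac14\sum_{j\in p}e^{i\pi nh_j/6}=c_ne^{in\phi_p},
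\end{equation}
where $c_n=\cos(n\pi/6)\cos(n\pi/12)$. Taking $m=0,1,2,3$ gives
\begin{align}
A_p&=c_1e^{i\phi_p}+c_5e^{-5i\phi_p},\nonumber\\
B_p&=i\,(c_1e^{i\phi_p}-c_5e^{-5i\phi_p}),\label{dict}\\
N_p&=\tfrac{\sqrt3}{4}\,e^{-2i\phi_p},\qquad U_p=-\tfrac14\,e^{4i\phi_p}.\nonumber
\end{align}
These identities hold whatever the coupling to the bulk. The staggered magnetization, which is the bulk order parameter, winds twice as fast as the leading harmonic of the sublattice magnetization.

A cyclic shift of the colors sends $h\to h+4$. A quarter turn about a plaquette center sends $h\to h+9$. Both preserve the chirality, and together they generate the symmetry
\begin{equation}
\phi\to\phi+\pi/6.
\label{Z12}
\end{equation}

\subsection{Chiral long-range order}
\label{chiral}
Define
\begin{equation}
w=(1+e^{-K})^{-1/4},\qquad \delta=\frac{500\,e^{K-\Delta}}{(1-w)^6}.
\end{equation}
We prove that \emph{if $\delta<1$, then, uniformly in $L_z$,}
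\begin{equation}
\liminf_{L\to\infty}\ \min_{p,p'}\,\langle\kappa_p\kappa_{p'}\rangle\ge1-\delta>0 .
\label{LRO}
\end{equation}
For every bulk coupling this applies once $\Delta$ is large enough. At the bulk critical point $\delta\approx2.5\times10^9e^{-\Delta}$, so $\Delta\ge22$ suffices.

An energy estimate alone cannot prove Eq.~(\ref{LRO}), because a straight domain wall costs no surface energy. We show that straight pieces of wall cost entropy, even in the presence of the bulk, and that corners cost energy.

\emph{Bad plaquettes.} Fix all spins below the surface. Replace a surface configuration in which all plaquettes are bad by a fixed ground state. This lowers the surface energy by at least $T\Delta L^2$. It raises the energy of the $L^2$ vertical bonds by at most $TKL^2$. Summing over at most $3^{L^2}$ configurations, we find that all plaquettes are bad with probability at most $(3e^{K-\Delta})^{L^2}$. By Eq.~(\ref{chess}) with $b=1$,
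\begin{equation}
P(\text{$k$ given plaquettes are bad})\le(\epsilon^4/4)^k,
\label{bad}
\end{equation}
where $\epsilon^4=12e^{K-\Delta}$.

\emph{A single ground state.} For every surface configuration $\omega$ in which all plaquettes are good, we claim that
\begin{equation}
P(\text{the surface is in the state }\omega)\le w^{L^2}.
\label{single}
\end{equation}
First let $\omega$ be the columnar state. Its even rows have color $a$, and its odd rows have color $b$ at even $x$ and $c$ at odd $x$. Changing a site with $\rho=0$ from $a$ to $b$ leaves its four plaquettes good. No two such sites share a plaquette, so any subset of these $L^2/4$ sites can be changed at no cost in surface energy. Each change affects one vertical bond and multiplies the Boltzmann weight by at least $e^{-K}$. Summing over subsets gives $P(\omega)(1+e^{-K})^{L^2/4}\le1$, which is Eq.~(\ref{single}).

A general $\omega$ prescribes a good pattern on each of the $L^2$ plaquettes. Reflecting any one of these patterns over the torus gives the columnar state, up to symmetry. Equation~(\ref{chess}) with $b=1$ then contributes a factor of at most $w$ per plaquette, which proves the claim.

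\emph{Defect sites and wall sites.} A \emph{defect site} is a corner of at least one bad plaquette. Consider any other site. The chirality can change only across equal bonds, and it changes an even number of times around the site. Two equal bonds at the site cannot be perpendicular, since they would lie in the same good plaquette. So either the four chiralities agree, or a wall passes straight through the site. In the second case we call it a \emph{wall site}. The neighborhood of a horizontal wall site is
\begin{equation}
\begin{matrix}b&c&b\\a&a&a\\c&b&c\end{matrix}
\label{wall}
\end{equation}
because the only other possible bottom row, $bcb$, mirrors the top row and gives equal chiralities.

Both properties are events in the $2\times2$ block centered at the site. If every block of a tiling is centered at a defect site, each contains a bad plaquette. By Eq.~(\ref{bad}) this has probability at most $4^{L^2/4}(\epsilon^4/4)^{L^2/4}$. A defect site thus contributes at most $\epsilon^4$ to Eq.~(\ref{chess}) with $b=2$.

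If every block has the form (\ref{wall}), one block determines its neighbors. There are then at most six surface configurations, and all their plaquettes are good. By Eq.~(\ref{single}), a wall site of given direction contributes at most $w_L^4$, where $w_L=6^{1/L^2}w$.

The blocks centered at the sites with a given label $\rho$ tile the surface. We apply Eq.~(\ref{chess}) to each of the four labels and use $P(\bigcap_\rho E_\rho)\le\prod_\rho P(E_\rho)^{1/4}$. For $k$ prescribed defect sites and $l$ prescribed wall sites with prescribed directions, all distinct, this gives
\begin{equation}
P\le\epsilon^{k}w_L^{\,l}.
\label{sites}
\end{equation}

\emph{Sum over contours.} Suppose $\kappa_p\kappa_{p'}=-1$. Consider the bonds that separate a plaquette with $\kappa=1$ from one with $\kappa\ne1$. An even number of them meet at each site, so they decompose into edge-disjoint simple cycles. A fixed dual path from $p$ to $p'$ crosses these bonds an odd number of times, and hence crosses some cycle an odd number of times. That cycle either is noncontractible or encloses exactly one of $p$ and $p'$.

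Every corner of the cycle is a defect site. Every other site on it is a defect site or a wall site directed along the cycle. By Eq.~(\ref{sites}), a given cycle with $m$ corners and $l$ other sites occurs with probability at most $\epsilon^m\lambda^l$, where $\lambda=w_L+\epsilon$.

Since $1-w<0.16$, the condition $\delta<1$ implies $\epsilon^4<0.024(1-w)^6<[(1-w)/6]^4$. For large $L$, the number $\Lambda=1/(1-\lambda)$ therefore satisfies
\begin{equation}
0<\Lambda<\frac{6}{5(1-w)},\qquad 2\epsilon\Lambda<\frac25 .
\label{small}
\end{equation}

A noncontractible cycle has length at least $L$, and at each site it goes straight or turns in one of two ways. The total probability of such cycles is at most
\begin{equation}
4L^2\sum_{n\ge L}(\lambda+2\epsilon)^{n-1},
\label{wrap}
\end{equation}
which tends to zero because $w+3\epsilon<1$.

A contractible cycle is a polygon with $k\ge2$ horizontal and $k$ vertical sides. Traverse it counterclockwise from the leftmost of its lowest corners. The first, second, and last sides point east, north, and south, so there are at most $2^{2k-3}$ sequences of directions. Let $X$ and $Y$ be the total horizontal and vertical lengths. The number of translates that enclose $p$ equals the area, which is at most $XY/4$. The sum over the horizontal side lengths is at most
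\begin{equation}
\sum_{l_1,\dots,l_k\ge1}(l_1+\dots+l_k)\prod_j\lambda^{l_j-1}=k\Lambda^{k+1},
\end{equation}
and the same holds for the vertical ones. The total probability $S$ of the cycles that enclose $p$ thus obeys
\begin{equation}
S\le\frac{\Lambda^2}{32}\sum_{k\ge2}k^2(2\epsilon\Lambda)^{2k}
\le3\epsilon^4\Lambda^6\le\frac{9\epsilon^4}{(1-w)^6}.
\end{equation}
Here we used Eq.~(\ref{small}) and $\sum_{k\ge2}k^2(2/5)^{2k-4}<6$.

Finally, $P(\kappa_p\kappa_{p'}=0)\le\epsilon^4/2$ by Eq.~(\ref{bad}), and $P(\kappa_p\kappa_{p'}=-1)\le2S+o(1)$. Uniformly in $p$, $p'$, and $L_z$,
\begin{equation}
1-\langle\kappa_p\kappa_{p'}\rangle\le\frac{37\epsilon^4}{(1-w)^6}+o(1)\le\delta+o(1).
\end{equation}
This proves Eq.~(\ref{LRO}).

The color exchanges and the unit translations are therefore spontaneously broken on the surface. By Eq.~(\ref{kappa}), the cross product of the two sublattice magnetizations is ordered, whether or not the magnetizations themselves are.

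\subsection{Exact exponents of the isolated surface}
\label{exact}
We now set $J=0$ and take $T\to0$, followed by $L\to\infty$. The estimates above apply with $K=\epsilon=0$. Walls then have no corners, and by Eq.~(\ref{wrap}) the fraction of ground states that contain a wall tends to zero.

The coverings allowed on the torus include all coverings of the $L\times L$ square. Indeed, the arrows alternate along a line of sites, so the height change vanishes along a closed line that no dimer crosses. The residual entropy per site is consequently
\begin{equation}
S_0=\mathcal C/\pi=0.29156\ldots
\end{equation}
By subadditivity of entropy, every limit of the uniform measures on the allowed coverings is translation invariant with entropy at least $S_0$. It is therefore the measure (\ref{local}).

Consider the diagonal correlation function $C(n)=\langle{\rm Re}\,s^*_{(0,0)}s_{(n,n)}\rangle$, which is the same for both chiralities. Let $\nu_j=1$ if the dimer of the plaquette with lower left corner $(j,j)$ points south or east, and $\nu_j=0$ otherwise. Following the arrows along the bottom and right edges of this plaquette changes $h$ by $2-4\nu_j$. With $\mathcal N=\sum_{j=0}^{n-1}\nu_j$, Eq.~(\ref{map}) gives
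\begin{equation}
C(n)=(-1)^n\,{\rm Re}\,\big\langle e^{(2\pi i/3)(\mathcal N-n/2)}\big\rangle .
\label{count}
\end{equation}

Sum Eq.~(\ref{local}) over $e_j\in\{{\rm S,E}\}$. By linearity in the rows, $\langle\prod_{j\in I}\nu_j\rangle=\det(M_{jl})_{j,l\in I}$ for every finite set $I$, where
\begin{equation}
M_{jl}=\int\frac{d^2k}{(2\pi)^2}\,e^{i(k_x+k_y)(j-l)}\,\frac{e^{ik_x}-ie^{-ik_y}}{Q(\bm k)}.
\end{equation}
Put $t=k_x+k_y$ and $\zeta=e^{ik_x}$. The fraction becomes $a\zeta/(a\zeta+b/\zeta)$, with $a=1-ie^{-it}$ and $b=ie^{it}-1$. Its average over $|\zeta|=1$ is 1 if $|a|>|b|$ and 0 if $|a|<|b|$. Since $|a|^2-|b|^2=-4\sin t$,
\begin{equation}
M_{jl}=\int_{-\pi}^0\frac{dt}{2\pi}\,e^{it(j-l)} .
\end{equation}
This is the discrete sine kernel familiar from domino tilings~\cite{Joh}. Expanding $\prod_j[1+(e^{2\pi i/3}-1)\nu_j]$, we find that the average in Eq.~(\ref{count}) equals
\begin{equation}
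e^{-i\pi n/3}\det[1+(e^{2\pi i/3}-1)M]=D_n .
\end{equation}
This Toeplitz matrix is real: its entries are $1/2$ on the diagonal, $\sqrt3/[\pi(j-l)]$ for odd $j-l$, and zero otherwise. Hence, at every distance,
\begin{equation}
C(n)=(-1)^nD_n .
\end{equation}
For example, $C(1)=-1/2$, as it must be since diagonal neighbors differ, and $C(2)=1/4+3/\pi^2$.

Equation~(\ref{FH1}) gives the alternating part of $C(n)$. The smooth part follows from Eq.~(\ref{FH2}) and $C(n)+C(n-1)=(-1)^nD_n(1-D_{n-1}/D_n)$. As $n\to\infty$,
\begin{align}
\frac{C(n)-C(n-1)}2&\sim(-1)^n\,\frac{[G(\frac43)G(\frac23)]^2}{(2n)^{2/9}},\label{etaA}\\
\frac{C(n)+C(n-1)}2&\sim\frac{[G(\frac53)G(\frac13)]^2}{(2n)^{8/9}}.\label{eta1}
\end{align}
Along the diagonal, the sublattice wave vectors $(\pi,0)$ and $(0,\pi)$ alternate in sign, while $(\pi,\pi)$ does not. The exponents $2/9$ and $8/9$ thus correspond to the harmonics $e^{i\phi}$ and $e^{-2i\phi}$ in Eq.~(\ref{dict}). They agree with the Gaussian limit of the dimer height~\cite{GFF}, and the leading power is that of Dub\'edat's electric correlators~\cite{Dub}.

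\subsection{Sublattice extraordinary-log phase}
\label{log}
We now couple the layer to the critical bulk. This subsection is an RG derivation and is not mathematically rigorous.

Because the chirality is ordered, we may take $\kappa=1$, and $\phi$ is the only soft field of the layer. Let $\theta=-2\phi$ be the phase of the staggered magnetization. The action is
\begin{align}
\mathcal S=\mathcal S_{\rm ord}+\int d^2r\Big[&\frac{(\nabla\theta)^2}{2g}-u\,(e^{i\theta}\Psi^*+{\rm c.c.})\nonumber\\
&-v\cos6\theta\Big].
\label{action}
\end{align}
Here $\mathcal S_{\rm ord}$ describes the bulk with an ordinary surface, and $\Psi$ is its surface order parameter, of dimension $x_\Psi=1.2286(25)$~\cite{Tord}. The field $e^{i\phi}$ has no linear coupling, since the bulk has no critical mode at $(\pi,0)$ or $(0,\pi)$. By Eq.~(\ref{Z12}), the lowest allowed anisotropy is $\cos12\phi=\cos6\theta$.

At $u=v=0$, the operator $e^{in\phi}$ has dimension
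\begin{equation}
x_n=n^2g/(16\pi).
\label{xn}
\end{equation}
Equation~(\ref{etaA}) fixes $x_1=1/9$ at the dimer point. Since $h$ is single valued mod 12, the elementary vortex winds $\phi$ by $2\pi$ and has dimension $1/(4x_1)$. The RG eigenvalues at the dimer point are therefore
\begin{align}
y_u&=2-x_\Psi-\tfrac49=0.327(3),\nonumber\\
y_{\rm vortex}&=-\tfrac14,\qquad y_v=-14 .
\end{align}

Only the coupling to the bulk is relevant. At second order it generates a ferromagnetic interaction proportional to $u^2\cos[\theta(\bm r)-\theta(\bm r')]/|\bm r-\bm r'|^{2x_\Psi}$, which lowers $g$. This makes $u$ more relevant and the vortices less so. As in Ref.~\onlinecite{Max}, we take the flow to end at the normal boundary condition with a slowly varying direction $\theta$. There
\begin{equation}
\frac{dg}{d\ell}=-\alpha g^2,\qquad g(\ell)=\frac{g_0}{1+\alpha g_0\ell},
\label{flow}
\end{equation}
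where $\ell$ is the logarithm of the length scale.

The constant $\alpha$ is fixed by the response of the bulk to a small rotation of its own order parameter~\cite{Max}. It does not depend on the period of $\theta$. It thus has the XY value when $g$ is normalized with respect to $\theta$, as in Eq.~(\ref{action}). Integrating Eq.~(\ref{xn}) along the flow gives
\begin{equation}
\langle e^{in\phi(\bm r)}e^{-in\phi(0)}\rangle\propto e^{-2\int x_nd\ell}
=(1+\alpha g_0\ell)^{-n^2q_{\rm XY}/4}.
\label{logs}
\end{equation}
We insert Eq.~(\ref{dict}) and $\alpha=0.300(5)$. The squared sublattice, staggered, and uniform magnetizations then decay as powers of $\ln L$, with the respective exponents
\begin{align}
q_A&=q_{\rm XY}/4=0.133(2),\label{qA}\\
q_1&=q_{\rm XY}=0.531(9),\label{q1}\\
q_U&=4q_{\rm XY}=2.12(4).
\end{align}

These differ from the values $q_A=0.59(3)$ and $q_1=1.9(2)$ fitted in Ref.~\onlinecite{ZDZZ}. A slow crossover is expected, because $y_u$ is small. A better test at accessible sizes is the ratio of local slopes,
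\begin{equation}
R=\frac{d\ln m_{\rm s1}^2}{d\ln m_{\rm s1A}^2}=\frac{x_2}{x_1}=4,
\label{ratio}
\end{equation}
which has the same value at both ends of the crossover. The fits of Ref.~\onlinecite{ZDZZ}, at $J_s=5$ and $J_s'=3.8$, are $m_{\rm s1}^2\propto[\ln(L/0.724)]^{-1.9}$ and $m_{\rm s1A}^2\propto[\ln(L/0.295)]^{-0.59}$. These central values give
\begin{equation}
R=\frac{1.9\,\ln(L/0.295)}{0.59\,\ln(L/0.724)}=4.15,\ 3.98,\ 3.87
\end{equation}
for $L=16$, 32, 64, close to Eq.~(\ref{ratio}). At $L=32$ the same fits give $2x_2\approx0.50$, so $\alpha g\approx0.9$ is not yet small. We therefore interpret the fitted exponents as effective ones.

The anisotropy limits the range of the logarithmic laws. By the standard argument~\cite{JKKN}, $dv/d\ell=(2-9g/\pi)v$, so
\begin{equation}
v(\ell)=v_0\,e^{2\ell}(1+\alpha g_0\ell)^{-18q_{\rm XY}} .
\end{equation}
(Anisotropy in a related logarithmic phase of long-range XY models is studied in Ref.~\onlinecite{PDD}.) The anisotropy first decreases but eventually grows. Unless it is tuned away, $\phi$ finally locks, giving $2\times12=24$ ordered states. Equation~(\ref{logs}) describes the scales below this locking. Starting from the value of $g$ at $L=32$, $v$ returns to its initial size only at $\ell\approx12$. As a rough estimate, this corresponds to $L\sim10^6$--$10^7$.

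\section{Conclusion and discussion}
\label{conclusion}
In summary, strong frustrated couplings produce chiral long-range order on the surface of the antiferromagnetic Potts model, including at the bulk critical point. Within one chirality the surface ground states are dimer coverings, and the isolated layer has the exact exponents $2/9$ and $8/9$. The sublattice magnetization carries half the charge of the bulk order parameter. The RG then determines both logarithmic exponents from the single constant $\alpha$ of the XY model.

The constants in the proof are far from optimal. At $T_c$ the condition $\Delta\ge22$ holds for $\min(J_s,2J_s'-J_s)\ge54$, so the simulated line $J_s=5$ is not covered. That the simulated phase is the chiral one is an inference. It is supported by Eq.~(\ref{ratio}) and by a perturbative argument in the opposite limit of small $J_s$.

For $J_s'=\infty$ and $J_s=J=0$, the two sublattices are independent zero-temperature Potts antiferromagnets, whose uniform magnetizations have dimension $2/3$~\cite{AF2d}. A small $J_s$ couples these magnetizations. The coupling has dimension $4/3$ and is relevant. For distinct colors $(s-s')^2=3(s+s')^*$, so its energy per plaquette is $(J_s/3)\cos[2(\arg A_p-\arg B_p)]$ up to a constant. It favors perpendicular sublattice magnetizations, which is the chiral order of Eq.~(\ref{kappa}). A direct test at $J_s=5$ is that $\langle(L^{-2}\sum_p\kappa_p)^2\rangle$ should tend to a positive constant.

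The chiral order also explains why the second special point of Ref.~\onlinecite{ZDZZ} differs from the first. No discrete symmetry is broken across the XY special transition. A direct transition from the ordinary phase to the chiral phase must order $\kappa$ and make $\phi$ stiff at once. The same two steps occur in the fully frustrated XY model, where they are separate but very close transitions~\cite{HPV}. We have not calculated the exponents of this special point, and our results do not decide whether it is a single transition. Comparing the Binder crossings of the chirality with those of the sublattice magnetization would address this question.

\end{document}
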